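\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}{\operatorname{Av}}
\newcommand{\M}{\mathcal M}

\title{Reconstruction of Inclusions without Unique Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reconstruct the shape of an inclusion from the localized Dirichlet-to-Neumann map, in dimension $n\ge3$, without using unique continuation or Runge approximation. The known reference medium may be a conductivity with H\"older exponent above $1/4$, or a bounded conductivity with gradient in $L^p$ for some $p>1$. It may also be an isotropic elastic body with bounded $\lambda$ and a shear modulus with H\"older exponent above $1/2$. The proof rests on a count of dimensions: Carleman estimates for these media hold on subspaces of codimension $o(\tau^{n-1})$, and a perturbation of the medium excites more modes than that.

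\medskip\noindent AMS: 35R30, 35B60, 74B05
\end{abstract}

\section{Introduction and statement of the results}

This paper takes up the inclusion problem of Ikehata \cite{Ik} for rough reference media. Throughout, $\Omega\subset\R^n$, $n\ge3$, is a bounded Lipschitz domain and $\Gamma$ is a nonempty open subset of $\partial\Omega$. We treat two equations together, both of the form
\[
Lu\equiv\nabla\cdot(A_0e(u))=0 .
\]
Their coefficients are given on $\R^n$, and $0<\theta<1$ is a fixed number.

In the \emph{conductivity case} $u$ is scalar, $e(u)=\nabla u$ and $A_0=\gamma_0I$. We assume
\begin{equation}\tag{RC}
\left\{\begin{array}{l}
\gamma_0\text{ and }1/\gamma_0\text{ are positive, measurable and bounded;}\\[2pt]
\displaystyle\int_B|\gamma_0(x+h)-\gamma_0(x)|^4dx=O(|h|^{1+\theta})\ \text{ for every ball }B.
\end{array}\right.
\end{equation}
The second line holds, for some $\theta$, if $\gamma_0$ is locally in $C^\alpha$ with $\alpha>1/4$, in $W^{1,p}$ with $p>1$, or in $H^s$ with $s>1/2$. Continuity is not required.

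In the \emph{elastic case} $u$ is a vector field, $e(u)=\operatorname{Sym}\nabla u$ and $A_0E=\lambda_0(\operatorname{tr}E)I+2\mu_0E$. We assume
\begin{equation}\tag{RE}
\left\{\begin{array}{l}
\lambda_0,\mu_0\in L^\infty,\quad \mu_0\ge c>0,\quad n\lambda_0+2\mu_0\ge c,\quad \mu_0\text{ is continuous;}\\[2pt]
\displaystyle\int_B|\mu_0(x+h)-\mu_0(x)|^2dx=O(|h|^{1+\theta})\ \text{ for every ball }B.
\end{array}\right.
\end{equation}
The second line holds, for some $\theta$, if $\mu_0$ is locally in $C^\alpha$ with $\alpha>1/2$ or in $W^{1,p}$ with $p>1$.

The unknown medium $A$ is any real, bounded, measurable, symmetric and uniformly positive definite conductivity matrix or elasticity tensor on $\Omega$. It may be anisotropic. Its Dirichlet-to-Neumann map is determined by
\[
\langle\Lambda_Af,f\rangle=\min\Big\{\int_\Omega Ae(u)\cdot e(u)\,dx\ \Big|\ u\in H^1(\Omega),\ u|_{\partial\Omega}=f\Big\}.
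\]
We write $v_f$ for the minimizer when $A=A_0$. The measurements are restricted to the space $\mathcal D(\Gamma)$ of real $f\in H^{1/2}(\partial\Omega)$ with $\supp f\subset\Gamma$. The inclusion $D$ satisfies
\begin{equation}\tag{I}
\left\{\begin{array}{ll}
\text{(i)}&D\text{ is open, }\overline D\subset\Omega,\text{ and }\Omega\setminus\overline D\text{ is connected;}\\
\text{(ii)}&A=A_0\text{ almost everywhere in }\Omega\setminus D;\\
\text{(iii)}&\text{for each }a\in\partial D,\text{ one of }\pm(A-A_0)\text{ is nonnegative near }a\\
&\text{and uniformly positive definite on some ball}\\
&\text{in every neighbourhood of }a.
\end{array}\right.
\end{equation}
The sign may depend on $a$, and no regularity is asked of $\partial D$. The jump condition (CI) of \cite{Ik} implies (iii).

\begin{definition}[Probe and indicator]
A \emph{probe} is a bounded connected open set $N\subset\R^n$ which meets $\Gamma$ and satisfies $\overline N\cap\partial\Omega\subset\Gamma$. A thin tube around a needle inserted through $\Gamma$ is an example. For $\varepsilon>0$ its \emph{indicator} is
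\[
I_\varepsilon(N)=\sup_{0\ne f\in\mathcal D(\Gamma)}
\frac{|\langle(\Lambda_A-\Lambda_{A_0})f,f\rangle|}
{\|e(v_f)\|^2_{L^2(\Omega\setminus N)}+\varepsilon\|f\|^2_{H^{1/2}(\partial\Omega)}}.
\]
\end{definition}

\begin{main}
Assume {\rm(RC)} or {\rm(RE)}, and assume {\rm(I)}. Let $N$ be a probe.
\begin{enumerate}
\item[\rm(a)] If $N\cap D=\emptyset$, then $I_\varepsilon(N)$ is bounded by a constant depending only on the upper and lower bounds of $A$ and $A_0$.
\item[\rm(b)] If $N\cap D\ne\emptyset$, there is $\beta>0$ such that $I_\varepsilon(N)\ge\varepsilon^{-\beta}$ for all small $\varepsilon$.
\end{enumerate}
Consequently the localized Dirichlet-to-Neumann map gives the inclusion by the formula
\begin{equation}\label{formula}
\overline D=\Omega\setminus\bigcup\big\{N\ \big|\ N\text{ is a probe and }\sup_{\varepsilon>0}I_\varepsilon(N)<\infty\big\}.
\end{equation}
\end{main}

\begin{remark}
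An error of size $\varepsilon\|f\|^2_{H^{1/2}}$ in the data changes $I_\varepsilon(N)$ by at most $1$. The test therefore survives noise.
\end{remark}

Isakov \cite{Is} proved uniqueness of the inclusion for $C^2$ reference conductivities. Ikehata \cite{Ik} reconstructed it for Lipschitz $\gamma_0$ and, in elasticity, for $\lambda_0\in C^2$ and $\mu_0\in C^3$. Monotonicity tests, of which ours is a regularized variant, are developed in \cite{HU,EH,GHP}. All these arguments carry information from $\Gamma$ to the inclusion by unique continuation for $L$, directly or through Runge approximation or the localized potentials of Gebauer \cite{Ge}. Their scope is therefore that of the unique continuation theorems. The table compares the best such theorems known to us with the present hypotheses.
\begin{center}
\begin{tabular}{l|l|l}
coefficient&unique continuation&Main Theorem\\\hline
$\gamma_0\in C^\alpha$&$\alpha\ge1/2$ \cite{X}&$\alpha>1/4$\\
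$\gamma_0\in W^{1,p}\cap L^\infty$&$p\ge n$ \cite{W}&$p>1$\\
$\mu_0\in C^{0,\alpha}$, $\lambda_0\in L^\infty$&$\alpha=1$ \cite{LNUW}&$\alpha>1/2$
\end{tabular}
\end{center}
For matrix conductivities, unique continuation can fail in H\"older classes \cite{Mi}. Smooth coefficients are now known to be determined from one boundary patch in the anisotropic Calder\'on problem \cite{O1}, and from full data in isotropic elasticity \cite{O2,DD}. Bounded measurable conductivities are not determined even by full data \cite{O3}. To our knowledge, the Main Theorem is the first reconstruction of a general inclusion in a class of media for which no unique continuation theorem is available. Our proof does not produce such a theorem. It allows exceptional solutions to exist and shows that there are too few of them to hide an inclusion.

The proof has three steps. In all of them we assume (RC) or (RE) and fix $0<\sigma<\theta$. The first step replaces the needle sequences of \cite{Ik}.

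\begin{theorem}\label{A}
Let $N$ be a probe and $B$ a ball with $\overline B\subset N\cap\Omega$. There is $M$ such that for every large $\tau$ some $f\in\mathcal D(\Gamma)$ satisfies
\[
\|e(v_f)\|_{L^2(B)}=1,\qquad \|e(v_f)\|_{L^2(\Omega\setminus N)}\le e^{-\tau},\qquad\|f\|_{H^{1/2}}\le e^{M\tau}.
\]
\end{theorem}

The second step replaces unique continuation. In the next two theorems and in Sections 3, 4, 6 and 7, function spaces are complex. Dots denote bilinear products.

\begin{theorem}\label{B}
Let $O\subset\R^n$ be bounded, connected and open, and let $U\subset O$ and $V\Subset O$ be nonempty open sets. There is $M$ such that, for every large $\tau$, the inequality
\begin{equation}\label{three}
\|w\|_{H^1(V)}\le e^{M\tau}\|w\|_{L^2(U)}+e^{-\tau}\|w\|_{H^1(O)}
\end{equation}
holds on a subspace of $\{w\in H^1(O)\mid Lw=0\}$ of codimension at most $M\tau^{n-1-\sigma}$.
\end{theorem}

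The exponent is the essential point. A piece of hypersurface carries about $\tau^{n-1}$ independent modes of frequency at most $\tau$, so the excluded modes are a vanishing fraction. Both theorems come from the third step. Put $Y_\tau=\{\eta\in\R^n\mid\tau\le|\eta|\le2\tau\}$.

\begin{theorem}\label{C}
Let $W$ be a ball. Let $\Phi$ be the identity, or an inversion with centre outside $\overline W$. There is $K$ with the following property. For large $\tau$, and for all $\eta\in Y_\tau$ outside a set of measure $o(|Y_\tau|)$, the estimate
\begin{equation}\label{carl}
\|e^{\eta\cdot\Phi}u\|_{H^1(\R^n)}\le\tau^K\|e^{\eta\cdot\Phi}Lu\|_{H^{-1}(\R^n)}
\end{equation}
holds on a subspace of $H^1_0(W)$ of codimension at most $\tau^{n-1-\sigma}$.
\end{theorem}

The norms adapted to the conjugated Laplacian, and the idea of averaging over its parameter, come from Haberman--Tataru \cite{HT} and Haberman \cite{Ha}. In those papers the averaged perturbation is small in operator norm. Here it may be large, and we count its large singular values in the manner of Birman and Schwinger. The duality argument in Section 3 follows Gebauer \cite{Ge}. The reduction of the Lam\'e system to Laplace equations follows the pattern of \cite{AITY,LNUW}.

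\begin{remark}
We recover the shape only, whereas \cite{Ik} also recovers the conductivity inside $D$ when the reference medium is Lipschitz. In elasticity, (I) allows anisotropic inclusions but not jumps of opposite signs in the shear and bulk moduli, which \cite{Ik} treats for smoother reference media. We do not prove that the exponents $1/4$ and $1/2$ are optimal.
\end{remark}

We write $X\lesssim X'$ for $X\le CX'$ with $C$ independent of $\tau$, $\eta$ and the functions being estimated. Norms without a subscript are $L^2$ norms.

\section{The probe test and proof of the Main Theorem}

We begin with the energy inequalities used in \cite{Ik}.

\begin{proposition}\label{energy}
For real $f$ and $E=e(v_f)$,
\[
\int_D(A_0-A_0A^{-1}A_0)E\cdot E\,dx\le\langle(\Lambda_A-\Lambda_{A_0})f,f\rangle\le\int_D(A-A_0)E\cdot E\,dx .
\]
\end{proposition}

\begin{proof}
The upper bound follows by using $v_f$ as a competitor. For the lower bound let $u$ be the minimizer for $A$. Integrate the pointwise inequality
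\[
Ae(u)\cdot e(u)\ge2A_0E\cdot e(u)-A^{-1}A_0E\cdot A_0E
\]
and use $\int_\Omega A_0E\cdot e(u)=\int_\Omega A_0E\cdot E$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $N\cap D=\emptyset$, then $D\subset\Omega\setminus N$, and Proposition \ref{energy} gives (a).

Suppose that $N$ meets $D$. Follow a path in $N$ from $\Gamma$ to $D$, and let $a\in\partial D$ be its first point in $\overline D$. By (iii) there are a ball $B_a\subset N\cap\Omega$ centred at $a$, on which one of $\pm(A-A_0)$ is nonnegative, and a ball $B\Subset B_a$ on which the same tensor is uniformly positive definite.

Let $N'$ be the component of $N\setminus(\overline D\setminus B_a)$ that contains $a$. It contains $B_a$ and the path up to $a$, so it is a probe. Moreover $\Omega\setminus N'$ contains both $\Omega\setminus N$ and $D\setminus B_a$.

If $A\ge A_0$ on $B_a$, then $A_0-A_0A^{-1}A_0=A_0(A_0^{-1}-A^{-1})A_0$ is nonnegative on $B_a$ and uniformly positive on $B$, and we use the lower bound in Proposition \ref{energy}. If $A\le A_0$ on $B_a$, we use the upper bound. In either case
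\[
|\langle(\Lambda_A-\Lambda_{A_0})f,f\rangle|\ge c\|e(v_f)\|^2_{L^2(B)}-C\|e(v_f)\|^2_{L^2(\Omega\setminus N')}.
\]
Take $f$ from Theorem \ref{A} for $N'$ and $B$, with $\tau$ defined by $\varepsilon=e^{-2(M+1)\tau}$. For small $\varepsilon$ the numerator in $I_\varepsilon(N)$ is at least $c/2$, and the denominator is at most $2e^{-2\tau}$. Thus (b) holds for any $\beta<1/(M+1)$.

A probe that misses $D$ also misses $\overline D$. Conversely, by (i), any point of $\Omega\setminus\overline D$ can be joined to $\Gamma$ by a path that avoids $\overline D$ and meets $\partial\Omega$ only at its end. A thin neighbourhood of this path is a probe missing $D$. This proves \eqref{formula}.
\end{proof}

\section{Proof of Theorem A}

Put $\Omega_0=\Omega\cup N$. By the inequalities of Poincar\'e and Korn, the form
\[
b(u,z)=\int_{\Omega_0}A_0e(u)\cdot e(z)\,dx
\]
is coercive on $H^1_0(\Omega_0)$. Fix a ball $U\subset N\setminus\overline\Omega$. For $F\in L^2(U)$ define $v^F\in H^1_0(\Omega_0)$ by $b(v^F,z)=\int F\cdot z$ for all $z\in H^1_0(\Omega_0)$.

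The trace $f$ of $v^F$ on $\partial\Omega$ is supported in $\overline N\cap\partial\Omega\subset\Gamma$. We have $v^F=v_f$ in $\Omega$ and $\|f\|_{H^{1/2}}\lesssim\|F\|$. It is therefore enough to find $M$ such that, for each large $\tau$, the inequality
\begin{equation}\label{hyp}
\|e(v^F)\|^2_{L^2(B)}\le e^{2\tau}\|e(v^F)\|^2_{L^2(\Omega\setminus N)}+e^{-2M\tau}\|F\|^2
\end{equation}
fails for some real $F$. Suppose that it holds for all real $F$, and hence for all complex $F$. The constant $M$ is chosen in Step 2.

\medskip\noindent\emph{Step 1. Every source in $B$ can be screened.}
By \eqref{hyp}, the map
\[
\big(e^\tau e(v^F)|_{\Omega\setminus N},\ e^{-M\tau}F\big)\longmapsto e(v^F)|_B
\]
is a contraction. Extend it to the whole product of $L^2$ spaces and take its transpose. To each vector field, or symmetric matrix field, $S\in L^2(B)$ this assigns $S'$ and $S''$, depending linearly on $S$, such that $\|S'\|\le e^\tau\|S\|$, $\|S''\|\le e^{-M\tau}\|S\|$ and
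\[
\int_BS\cdot e(v^F)=\int_{\Omega\setminus N}S'\cdot e(v^F)+\int_US''\cdot F\qquad\text{for all }F.
\]
Define $w=w_S\in H^1_0(\Omega_0)$ by $b(w,z)=\int_BS\cdot e(z)-\int_{\Omega\setminus N}S'\cdot e(z)$. The choice $z=v^F$ shows that $w=S''$ on $U$. Thus
\begin{equation}\label{w}
Lw=\nabla\cdot S\ \text{ in }N,\qquad\|w\|_{L^2(U)}\le e^{-M\tau}\|S\|,\qquad\|w\|_{H^1(\Omega_0)}\lesssim e^\tau\|S\|.
\end{equation}

\medskip\noindent\emph{Step 2. Most screened fields are small around $B$.}
Place the origin at the centre of $B$. Take a concentric ball $W$ of radius $r$ with $B\Subset W\Subset N$, and $\chi\in C_0^\infty(W)$ equal to $1$ near $\overline B$. The set $O=N\setminus\overline B$ is connected. Let $M_1$ be the constant of Theorem \ref{B} for $O$, $U$ and a neighbourhood $V\Subset O$ of $\supp\nabla\chi$.

Put $r_1=2r+3$ and $M=(M_1+1)r_1$, and apply Theorem \ref{B} with $r_1\tau$ in place of $\tau$. By \eqref{w}, for $S$ in a subspace of codimension $O(\tau^{n-1-\sigma})$,
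\[
\|w\|_{H^1(V)}\lesssim e^{-(2r+2)\tau}\|S\|.
\]
For these $S$ and large $\tau$, the function $u=\chi w\in H^1_0(W)$ satisfies
\begin{equation}\label{u}
Lu=\nabla\cdot S+g,\qquad\|e^{\eta\cdot x}g\|_{H^{-1}}\le e^{-\tau}\|S\|\quad\text{whenever }|\eta|\le2\tau.
\end{equation}

\medskip\noindent\emph{Step 3. Confinement to a thin layer.}
Choose $\eta\in Y_\tau$ such that Theorem \ref{C}, with $\Phi$ the identity, applies to both $\eta$ and $-\eta$. Rotate the coordinates so that $\eta$ points along the $x_n$ axis, and write $x=(x',x_n)$. Set
\[
\ell=\tau^{-1}\log^2\tau,\qquad h=\tau^{-1}\log^3\tau.
\]
Fix a nonzero $\varphi_0\in C_0^\infty(\R^{n-1})$. Let $\mathcal F$ be spanned by at least $ch^{1-n}$ disjointly supported translates of $\varphi_0(x'/h)$, all supported where $|x'|$ is less than half the radius of $B$. Every $\varphi\in\mathcal F$ satisfies
\[
\|\nabla^2\varphi\|\lesssim h^{-1}\|\nabla\varphi\|,\qquad\|\varphi\|\lesssim h\|\nabla\varphi\|.
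\]
Put $z=\varphi(x')$ in the conductivity case and $z=(\varphi(x'),0,\dots,0)$ in the elastic case. Take
\[
S=1_{\{|x_n|<\ell\}}\,e(z).
\]
Then $\|S\|^2$ is comparable to $\ell\|\nabla\varphi\|^2$. The components of $S$ carrying the index $n$ vanish, so $\nabla\cdot S$ involves no $x_n$ derivative, and
\begin{equation}\label{divS}
\|\nabla\cdot S\|\lesssim h^{-1}\|S\|.
\end{equation}

The dimension of $\mathcal F$ is much larger than $\tau^{n-1-\sigma}$, and $u$ depends linearly on $\varphi$. Hence there is $\varphi\ne0$ for which \eqref{u} holds and $u$ satisfies \eqref{carl} for both $\pm\eta$. For this $\varphi$,
\[
\|e^{\pm\eta\cdot x}u\|_{H^1}\lesssim\tau^{K+1}e^{|\eta|\ell}\|S\|,
\quad\text{and so}\quad
\|u\|_{H^1(\{|x_n|>2\ell\})}\lesssim\tau^{K+2}e^{-\log^2\tau}\|S\|.
\]
Let $\vartheta\in C_0^\infty((-3,3))$ equal $1$ on $[-2,2]$, and put $u_1=\vartheta(x_n/\ell)u$. We obtain
\begin{equation}\label{u1}
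Lu_1=\nabla\cdot S+g_1,\qquad\|g_1\|_{H^{-1}}\le\tau^{-1}\|S\|.
\end{equation}

\medskip\noindent\emph{Step 4. The contradiction.}
Since $u_1$ vanishes for $|x_n|\ge3\ell$, we have $\|u_1\|\lesssim\ell\|\nabla u_1\|$. Test \eqref{u1} with $\bar u_1$. Coercivity and \eqref{divS} give
\[
\|\nabla u_1\|\lesssim(\ell/h+\tau^{-1})\|S\|\lesssim\|S\|/\log\tau.
\]
Next test \eqref{u1} with $y=\vartheta(x_n/(2\ell))\bar z$. This function equals $\bar z$ for $|x_n|\le4\ell$, and $\|y\|_{H^1}\lesssim(h/\ell)\|S\|=\|S\|\log\tau$. Hence
\[
\|S\|^2=\int S\cdot e(y)\le|b(u_1,y)|+|\langle g_1,y\rangle|
\lesssim\|\nabla u_1\|\,\|S\|+\frac{\log\tau}{\tau}\|S\|^2\lesssim\frac{\|S\|^2}{\log\tau}.
\]
Since $S\ne0$, this is impossible for large $\tau$. \qed

\section{Proof of Theorem B}

Fix $O$ and $U$. Call an open set $V\Subset O$ \emph{reachable} if the conclusion of Theorem \ref{B} holds for it. Replacing $\tau$ by a fixed multiple of $\tau$ changes only $M$. So the factor $e^{-\tau}$ in \eqref{three} may be replaced by $e^{-c\tau}$ with any $c>0$, and finite unions of reachable sets are reachable. By Caccioppoli's inequality, every ball $V\Subset U$ is reachable.

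Let $O^*$ be the union of the reachable sets. Every compact subset of $O^*$ has a reachable neighbourhood, so it suffices to prove that $O^*=O$.

Suppose not. Since $O$ is connected, there is a ball $B(x_0,r)\subset O^*$ whose boundary contains a point $a\in O\setminus O^*$. Let $\Phi$ be the inversion in this boundary sphere, and let $\nu$ be the vector of length $3/2$ in the direction of $a-x_0$. The inversion maps $O\setminus O^*$ into the closed ball and fixes $a$. Therefore
\[
\nu\cdot(\Phi(x)-a)<0\qquad\text{for }x\in O\setminus O^*,\ x\ne a.
\]
Take a ball $W\Subset O\setminus\{x_0\}$ centred at $a$, and $\chi\in C_0^\infty(W)$ equal to $1$ near $a$. For small $c>0$ the set
\[
Q=\{x\in\supp\nabla\chi\mid\nu\cdot(\Phi(x)-a)\ge-3c\}
\]
is a compact subset of $O^*$. Let $V^*$ be a reachable neighbourhood of $Q$. There is a neighbourhood $V$ of $a$, on which $\chi=1$, such that for all $\nu'$ in a small ball about $\nu$,
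\[
\nu'\cdot(\Phi-a)\ge-c\ \text{ on }V,\qquad\nu'\cdot(\Phi-a)\le-2c\ \text{ on }\supp\nabla\chi\setminus Q.
\]
The vectors $\tau\nu'$ fill a fixed fraction of $Y_\tau$. For every large $\tau$, Theorem \ref{C} thus applies to some $\eta=\tau\nu'$.

Let $Lw=0$, and put $\phi=\eta\cdot(\Phi-a)$. The product rule, in its weak form, gives
\[
\|e^\phi L(\chi w)\|_{H^{-1}}\lesssim\tau\big\|e^\phi(|w|+|\nabla w|)\big\|_{L^2(\supp\nabla\chi)}.
\]
Apply \eqref{carl} to $\chi w$. On a subspace of codimension at most $\tau^{n-1-\sigma}$ we find
\[
\|w\|_{H^1(V)}\lesssim\tau^{K+2}\big(e^{C\tau}\|w\|_{H^1(V^*)}+e^{-c\tau}\|w\|_{H^1(O)}\big).
\]
Now estimate $\|w\|_{H^1(V^*)}$ by \eqref{three}, with $(C+c)\tau$ in place of $\tau$. This adds $O(\tau^{n-1-\sigma})$ to the codimension and shows that $V$ is reachable. Thus $a\in O^*$, a contradiction. \qed

\section{Summary of the reconstruction procedure}

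\begin{enumerate}
\item[(1)] Choose linearly independent $f_1,f_2,\dots$ with dense span in $\mathcal D(\Gamma)$, and compute the reference solutions $v_{f_j}$. These depend neither on $D$ nor on the probe.
\item[(2)] Measure the matrix $\langle(\Lambda_A-\Lambda_{A_0})f_i,f_j\rangle$.
\item[(3)] List the probes that are finite unions of balls with rational centres and radii. The last paragraph of Section 2 shows that these suffice.
\item[(4)] For each such $N$ and each $\varepsilon$, form the positive definite matrix
\[
\int_{\Omega\setminus N}e(v_{f_i})\cdot e(v_{f_j})\,dx+\varepsilon(f_i,f_j)_{H^{1/2}}.
\]
\item[(5)] For $i,j\le m$, find the largest modulus of an eigenvalue of the matrix in (2) relative to the matrix in (4). It increases to $I_\varepsilon(N)$ as $m\to\infty$.
\item[(6)] Remove from $\Omega$ every probe whose indicator stays bounded as $\varepsilon\to0$. What remains is $\overline D$.
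\end{enumerate}

\section{Proof of Theorem C in the conductivity case}

We first set up the counting, which is used again in Section 7. Fix $M_0\ge4$. For $\eta\in Y_\tau$ define
\[
p(\xi)=|\eta|^2-|\xi|^2-2i\eta\cdot\xi,\quad J=(|\xi|^2+\tau^2)^{1/2},\quad
\rho=\frac{|p|+\tau}{J^2},\quad R=\rho^{-1}1_{\{|\xi|\le M_0\tau\}}.
\]
The same letters denote the corresponding Fourier multipliers. Thus $p$ is the operator $(\nabla-\eta)^2=e^{\eta\cdot x}\Delta e^{-\eta\cdot x}$. The function $\rho$ is even, $\tau^{-1}\lesssim\rho\lesssim1$, and $\rho\gtrsim1$ for $|\xi|\ge4\tau$.

The letter $\M$ stands for any Fourier multiplier bounded uniformly in $\tau$ and $\eta$. We put $\nabla_\eta v=((\nabla-\eta)v,\tau v)$, so that $\nabla_\eta v=\M Jv$. The Schatten norms on $L^2(\R^n)$ are written $\|\cdot\|_{S^q}$, and $\av$ is the average over $\eta\in Y_\tau$.

\begin{proposition}\label{schatten}
Let $k$ and $V$ be functions independent of $\eta$, acting by multiplication. Then
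\begin{gather}
\|kR\|_{S^2}^2\lesssim\tau^n\log\tau\,\|k\|_{L^2}^2,\qquad
\|kR^{1/2}\|_{S^4}^4\lesssim\tau^n\log\tau\,\|k\|_{L^4}^4,\label{s1}\\
\av\|RVR\|_{S^2}^2\lesssim\tau^{n+2}\log^2\tau\int|\hat V(q)|^2|q|^{-2}dq.\label{s2}
\end{gather}
If $\hat V$ vanishes for $|q|<t$, then also
\begin{equation}\label{s3}
\av\|R^{1/2}VR^{1/2}\|_{S^4}^4\lesssim\tau^{n+2}t^{-2}\log^2\tau\,\|V\|_{L^4}^4.
\end{equation}
\end{proposition}

The proof is in the Appendix.

\begin{definition}[Thin operators]
A statement holds \emph{for most} $u$ if, for $\eta$ outside a subset of $Y_\tau$ of measure $o(|Y_\tau|)$, it holds on a subspace of codimension $o(\tau^{n-1-\sigma})$, uniformly in $\eta$. A family of operators $T=T_{\tau,\eta}$ is \emph{thin} if, for each fixed $\delta>0$, we have $\|Tu\|\le\delta\|u\|$ for most $u$.
\end{definition}

Finitely many statements that hold for most $u$ hold together for most $u$. Such statements can also be pulled back by linear maps, because taking a preimage does not increase codimension. It follows that sums and products of thin operators are thin, and so are their products with uniformly bounded operators.

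Operators whose norms tend to zero are thin. An operator $T$ and its adjoint are also thin if, for some finite $q$,
\begin{equation}\label{crit}
\av\|T\|_{S^q}^q\lesssim\tau^{n-1-\theta}\log^2\tau.
\end{equation}
Indeed, at most $\delta^{-q}\|T\|_{S^q}^q$ singular values exceed $\delta$, and Chebyshev's inequality applies because $\sigma<\theta$.

\begin{proposition}\label{free}
For most $v$ supported in a fixed ball,
\[
\|\rho^{1/2}Jv\|\lesssim\||p|^{1/2}v\|,\qquad\|\rho Jv\|\lesssim\|J^{-1}pv\|,\qquad\|v\|\lesssim\|\rho^{-1}J^{-2}pv\|.
\]
\end{proposition}

\begin{proof}
The set $Z=\{|p|\le\tau\}$ has measure $O(\tau^{n-2})$. Hence the map $v\mapsto1_Z\hat v$, on $L^2$ of the ball, has squared Hilbert--Schmidt norm $O(\tau^{n-2})$ and is thin. So $\|1_Z\hat v\|\le\|1_{Z^c}\hat v\|$ for most $v$. In each of the three inequalities the two multipliers have comparable moduli on $Z^c$. Also, the supremum of the left one on $Z$ is at most a constant times the infimum of the modulus of the right one on $Z^c$.
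\end{proof}

Fix a real Schwartz function $\psi$ such that $\hat\psi=1$ for $|\xi|\le1/2$ and $\supp\hat\psi\subset\{|\xi|<1\}$. Put $\psi_t(x)=t^n\psi(tx)$. If $\|g(\cdot+h)-g\|_{L^q}\lesssim|h|^s$, then Minkowski's inequality gives
\begin{equation}\label{moll}
\|g-\psi_t*g\|_{L^q}+t^{-1}\|\nabla\psi_t*g\|_{L^q}+t^{-2}\|\nabla^2\psi_t*g\|_{L^q}\lesssim t^{-s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C} under {\rm(RC)}]
An inversion changes the equation into a conductivity equation whose coefficient is $\gamma_0\circ\Phi$ times a smooth positive function. Condition (RC) says that the coefficient is locally in the Besov space $B^s_{4,\infty}$ with $s=(1+\theta)/4$, and this is preserved by smooth changes of variables. We may therefore take $\Phi$ to be the identity. After changing $\gamma_0$ away from $\overline W$, we may assume that $g=\log\gamma_0$ has compact support.

\medskip\noindent\emph{Step 1. Conjugation.}
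Put
\[
g_<=\psi_\tau*g,\qquad g_>=g-g_<,\qquad\omega=\tfrac12\nabla g_<,\qquad k=|g_>|+|\omega|/\tau.
\]
Then $\|k\|_{L^\infty}\lesssim1$ and $\|k\|_{L^4}^4\lesssim\tau^{-1-\theta}$. By \eqref{s1}, both $kR^{1/2}$ and $R^{1/2}k$ are thin.

For $u\in H^1_0(W)$ let $v=e^{\eta\cdot x+g_</2}u$. Testing $-Lu$ with $e^{\eta\cdot x-g_</2}w$, where $w\in H^1(\R^n)$, gives the form
\[
\mathcal B(v,w)=\int e^{g_>}(\nabla-\eta-\omega)v\cdot(\nabla+\eta-\omega)w\,dx.
\]
Write $\|v\|_X=\|\rho^{1/2}Jv\|$. Multiplication by $e^{\pm g_</2}$ has norm $O(\tau)$ on $H^1$, and $\rho\gtrsim\tau^{-1}$. So, for some $K$,
\begin{equation}\label{poly}
|\mathcal B(v,w)|\le\tau^K\|e^{\eta\cdot x}Lu\|_{H^{-1}}\|w\|_X,\qquad
\|e^{\eta\cdot x}u\|_{H^1}\le\tau^K\|v\|_X.
\end{equation}
Let $\mathcal B_0(v,w)=\int(\nabla-\eta)v\cdot(\nabla+\eta)w\,dx=-\int(pv)w\,dx$. We use two expressions for the difference:
\begin{align}
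(\mathcal B-\mathcal B_0)(v,w)&=\int E_1\nabla_\eta v\cdot\nabla_{-\eta}w\,dx\label{first}\\
&=\int\Big\{g_>(\nabla-\eta)v\cdot(\nabla+\eta)w+\tfrac12(\Delta g_<)vw+E_2\nabla_\eta v\cdot\nabla_{-\eta}w\Big\}dx.\label{second}
\end{align}
Here $E_1,E_2$ are matrices with $|E_1|\lesssim k$ and $|E_2|\lesssim k^2$. To obtain \eqref{second}, expand $e^{g_>}$ to first order and integrate the term $-\omega\cdot\nabla(vw)$ by parts.

Split $v=v_L+v_H$ by the sharp frequency cutoff at $|\xi|=M_0\tau$, and split $w$ likewise. We have $e^{g_>}\ge c$, $|\eta|+|\omega|\lesssim\tau$ and $\|\nabla v_H\|\ge M_0\tau\|v_H\|$. Hence we can fix $M_0$ so large that
\begin{equation}\label{high}
\operatorname{Re}\mathcal B(v_H,\bar v_H)\gtrsim\|Jv_H\|^2.
\end{equation}

\medskip\noindent\emph{Step 2. The remaining blocks are thin.}
Define an operator $T$ on $L^2$ by
\[
\int T(\rho^{1/2}Jv)\,\rho^{1/2}Jw\,dx=(\mathcal B-\mathcal B_0)(v,w)-(\mathcal B-\mathcal B_0)(v_H,w_H).
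\]
Observe that $\nabla_\eta v_L=R^{1/2}\M\rho^{1/2}Jv$ and $\nabla_\eta v_H=\M\rho^{1/2}Jv$. By \eqref{first}, each block with one high and one low factor is a product of $kR^{1/2}$ or $R^{1/2}k$ with uniformly bounded operators. These blocks are thin.

For the block with two low factors we use \eqref{second}. Write $E_2=kE_3k$ with $E_3$ bounded. Its contribution is built from $(R^{1/2}k)E_3(kR^{1/2})$ and is thin. It remains to consider $R^{1/2}VR^{1/2}$ for $V=g_>$ and for $V=\tau^{-2}\Delta g_<$.

The spectrum of $g_>$ lies in $|q|\ge\tau/2$. So \eqref{s3} and \eqref{moll} give \eqref{crit} for $V=g_>$.

For the other term let $t$ run through $\tau/2,\tau/4,\dots,t_0$, where $1\le t_0<2$, and write
\[
\tau^{-2}\Delta g_<=\tau^{-2}\Delta\psi_{t_0}*g+\sum_tV_t,\qquad V_t=\tau^{-2}\Delta(\psi_{2t}-\psi_t)*g.
\]
The first piece contributes an operator of norm $O(\tau^{-1})$, since $\|R\|\lesssim\tau$. The spectrum of $V_t$ lies in $|q|\ge t/2$, and $\|V_t\|_{L^4}\lesssim\tau^{-2}t^{2-s}$. By \eqref{s3} and the triangle inequality,
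\[
\Big(\av\Big\|\sum_tR^{1/2}V_tR^{1/2}\Big\|_{S^4}^4\Big)^{1/4}
\lesssim(\tau^{n+2}\log^2\tau)^{1/4}\,\tau^{-2}\sum_tt^{3/2-s}
\lesssim(\tau^{n-4s}\log^2\tau)^{1/4}.
\]
Since $4s=1+\theta$, this is \eqref{crit}. Thus $T$ is thin.

\medskip\noindent\emph{Step 3. Choice of the test function.}
Take $w_H=\bar v_H$, and let $w_L$ be the complex conjugate of $-(p/|p|)v_L$. Then
\[
\|w\|_X=\|v\|_X,\qquad\mathcal B_0(v_L,w_L)=\||p|^{1/2}v_L\|^2,\qquad\mathcal B_0(v_L,w_H)=\mathcal B_0(v_H,w_L)=0.
\]
By \eqref{high} and Proposition \ref{free}, for most $u$,
\[
\operatorname{Re}\mathcal B(v,w)\ge c\|v\|_X^2-\|T\rho^{1/2}Jv\|\,\|v\|_X\ge\tfrac c2\|v\|_X^2.
\]
Together with \eqref{poly}, this proves \eqref{carl}.
\end{proof}

\section{Proof of Theorem C in the elastic case}

We keep the notation of Section 6, now with $M_0=4$ and $s=(1+\theta)/2$. Write $\lambda=\lambda_0$. Let $\mu$ be a positive continuous function which satisfies the second line of (RE), equals $\mu_0$ near $\overline W$, and equals $1$ outside a compact set. Put
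\[
a=\psi_\tau*\mu,\qquad m=\mu-a,\qquad k=|m|+\tau^{-1}|\nabla a|+\tau^{-2}|\nabla^2a|.
\]
Uniform continuity, \eqref{moll}, and the vanishing of $\hat m$ for $|\xi|<\tau/2$ give
\begin{equation}\label{k}
\|k\|_{L^\infty}\to0,\qquad\|k\|_{L^2}\lesssim\tau^{-s},\qquad\|m\|_{H^{-1}}+\tau^{-2}\|\nabla^2a\|_{H^{-1}}\lesssim\tau^{-1-s}.
\end{equation}
For large $\tau$, both $a$ and $\lambda+2a$ are bounded below on $W$ by a positive constant.

\medskip\noindent\emph{Step 1. Two Laplace equations.}
For $u\in H^1_0(W)$ set
\[
f=Lu,\qquad d=\nabla\cdot u,\qquad\omega_{ij}=\partial_ju_i-\partial_iu_j,\qquad\pi=(\lambda+2a)d+2\nabla a\cdot u.
\]
Repeated indices are summed. We have $2e(u)_{ij}=\omega_{ij}+2\partial_iu_j$ and
\[
\partial_j(a\,\partial_iu_j)=\partial_i(ad+\nabla a\cdot u)-\partial_j(u_j\,\partial_ia).
\]
Hence, as distributions,
\begin{equation}\label{lame}
f_i=\partial_j(a\omega_{ij})+\partial_i\pi-2\partial_j(u_j\,\partial_ia)+2\partial_j\big(m\,e(u)_{ij}\big).
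\end{equation}
Take the divergence. The first term on the right drops out by antisymmetry, and we get
\begin{equation}\label{pi}
\Delta\pi=\nabla\cdot f+2\partial_i(u_j\,\partial_i\partial_ja)+2\partial_i(d\,\partial_ia)-2\partial_i\partial_j\big(m\,e(u)_{ij}\big).
\end{equation}
Next use $\Delta u_i=\partial_id+a^{-1}\partial_j(a\omega_{ij})-a^{-1}\omega_{ij}\partial_ja$. Substitute \eqref{lame} and move $a^{-1}$ inside the derivatives. The result is
\begin{equation}\label{Du}
\Delta u=a^{-1}f+\nabla\cdot G+\tau G_0,\qquad|G|+|G_0|+|d|\lesssim|\pi|+k(|\nabla u|+\tau|u|).
\end{equation}
No derivative of $\lambda$ has been taken outside $\pi$.

\medskip\noindent\emph{Step 2. Change of variables.}
Let $y=\Phi(x)$. If $\Phi$ is an inversion with centre $x_0$, define componentwise
\[
\tilde h(y)=e^{\eta\cdot y}|y-x_0|^{2-n}h(\Phi(y)).
\]
If $\Phi$ is the identity, put $\tilde h=e^{\eta\cdot y}h$. By Kelvin's identity, $p\tilde h$ is a smooth multiple of $\widetilde{\Delta h}$. Each derivative $\partial/\partial x_j$ becomes a combination of the operators $\partial/\partial y_i-\eta_i$ and the identity. The coefficients are smooth and independent of $\eta$, and we may write them to the right of the derivatives.

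Put $v=\tilde u$ and $\mathcal N=\|e^{\eta\cdot\Phi}f\|_{H^{-1}}$. Let $k'=\chi\,(k\circ\Phi)$, where $\chi\ge0$ is a smooth cutoff equal to $1$ on $\Phi(W)$ and supported where $\Phi$ is smooth. Then \eqref{Du} and \eqref{pi} become
\begin{gather}
\|J^{-1}pv\|+\|\tilde d\|\lesssim\|\tilde\pi\|+\|k'\nabla_\eta v\|+\tau^K\mathcal N,\label{e1}\\
J^{-2}p\tilde\pi=\sum_j\M_j\big(V_j\cdot\nabla_\eta v+k_j\tilde d\big)+r,\qquad\|r\|\le\tau^K\mathcal N.\label{e2}
\end{gather}
The sum is finite. The entries of $V_j$ are sums of products of $m\circ\Phi$ or $\tau^{-2}(\nabla^2a)\circ\Phi$ with $\chi$ and with uniformly smooth functions independent of $\eta$. The $k_j$ arise in the same way from $\tau^{-1}\nabla a$. In particular $|V_j|+|k_j|\lesssim k'$.

Changes of variables and smooth cutoffs act boundedly on $H^{-1}$. Also, the $V_j$ have support in a fixed compact set, and $|q|^{-2}$ is locally integrable because $n\ge3$. Hence \eqref{k} gives
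\begin{equation}\label{V}
\int|\hat V_j(q)|^2|q|^{-2}dq\lesssim\|V_j\|_{H^{-1}}^2\lesssim\tau^{-3-\theta}.
\end{equation}

\medskip\noindent\emph{Step 3. Counting.}
Write $\rho^{-1}=R+R'$, where $R'$ is uniformly bounded. By \eqref{s1} and \eqref{k}, the operator $k'R$ satisfies \eqref{crit}, while $\|k'R'\|\to0$. So $k'\rho^{-1}$ and $\rho^{-1}k'$ are thin, and therefore so is $\rho^{-1}k_j$.

By \eqref{s2} and \eqref{V}, the operator $RV_jR$ satisfies \eqref{crit}. The other three parts of $\rho^{-1}V_j\rho^{-1}$ each contain a factor $R'$, and they are thin because $|V_j|\lesssim k'$. Thus $\rho^{-1}V_j\rho^{-1}$ is thin.

Put $z=\rho Jv$, so that $\nabla_\eta v=\rho^{-1}\M z$, and fix a small $\delta>0$. Apply the second inequality of Proposition \ref{free} to $v$ and the third to $\tilde\pi$. From \eqref{e1} and \eqref{e2} we obtain, for most $u$,
\[
\|z\|+\|\tilde d\|\lesssim\|\tilde\pi\|+\delta\|z\|+\tau^K\mathcal N,\qquad
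\|\tilde\pi\|\lesssim\delta(\|z\|+\|\tilde d\|)+\tau^{K+1}\mathcal N.
\]
The implied constants do not depend on $\delta$. Choosing $\delta$ small gives $\|z\|\lesssim\tau^{K+1}\mathcal N$. Since $\|e^{\eta\cdot\Phi}u\|_{H^1}\lesssim\|Jv\|\lesssim\tau\|z\|$, estimate \eqref{carl} follows. \qed

\section{Appendix: proof of Proposition \ref{schatten}}

Let $\Sigma=\{\xi\mid|\xi|=1,\ \xi_n=0\}$ and
\[
F(\xi)=\big(\dist(\xi,\Sigma)+\tau^{-1}\big)^{-2}1_{\{|\xi|\le M_0\}}.
\]
Write $\eta=|\eta|Qe_n$ with $Q$ orthogonal. The polynomial $p$ vanishes exactly on $|\eta|Q\Sigma$, and $|p(\xi)|\gtrsim\tau\dist(\xi,|\eta|Q\Sigma)$. Hence
\begin{equation}\label{RF}
R(\xi)^2\lesssim F(Q^{-1}\xi/|\eta|).
\end{equation}
The sphere $\Sigma$ has codimension two. So the points of a ball of radius $r$ within distance $\delta\lesssim1$ of $\Sigma$ form a set of measure $O(\delta^2r^{n-2})$. Summing over dyadic $\delta\ge\tau^{-1}$ gives
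\begin{equation}\label{F}
\int F\lesssim\log\tau,\qquad\sup_\xi\int_{B(\xi,r)}F\lesssim r^{n-2}\log\tau\quad(r>0).
\end{equation}
In particular $\int R^2\,d\xi\lesssim\tau^n\log\tau$.

The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} states that $\|k\,\phi(-i\nabla)\|_{S^q}\le C\|k\|_{L^q}\|\phi\|_{L^q}$ for $2\le q<\infty$. With $q=2$ and $q=4$ it gives \eqref{s1}.

To prove \eqref{s2}, compute the kernel in Fourier variables:
\[
\|RVR\|_{S^2}^2=c_n\int|\hat V(q)|^2\Big(\int R(\xi)^2R(\xi+q)^2d\xi\Big)dq.
\]
By \eqref{RF}, the inner integral is at most $C\tau^nH(Q^{-1}q/|\eta|)$, where
\[
H(q')=\int F(\xi)F(\xi+q')\,d\xi.
\]
The uniform distribution of $\eta$ on $Y_\tau$ is obtained by distributing $Q$ according to Haar measure and $|\eta|$, independently, with density $O(\tau^{-1})$ on $[\tau,2\tau]$. Fix $q\ne0$ and put $r=|q|/\tau$. The point $Q^{-1}q/|\eta|$ is then distributed on $\{r/2\le|q'|\le r\}$ with density $O(r^{-n})$. By \eqref{F}, the average of the inner integral is at most a constant times
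\[
\tau^nr^{-n}\int_{|q'|\le r}H(q')\,dq'\lesssim\tau^nr^{-2}\log^2\tau=\tau^{n+2}|q|^{-2}\log^2\tau.
\]
This proves \eqref{s2}.

For \eqref{s3}, let $\Pi h=h-\psi_t*h$. Then $\Pi V=V$, and
\[
\|\Pi h\|_{L^\infty}\lesssim\|h\|_{L^\infty},\qquad\int|\widehat{\Pi h}(q)|^2|q|^{-2}dq\lesssim t^{-2}\|h\|_{L^2}^2.
\]
For a simple function $h$, consider the analytic family
\[
T_z=R^z\,\Pi\big(|h|^{2z}\operatorname{sgn}h\big)\,R^z,\qquad0\le\operatorname{Re}z\le1,
\]
where powers are taken to be zero wherever their base vanishes. On $\operatorname{Re}z=0$ the operator norm of $T_z$ is bounded uniformly in $\eta$. On $\operatorname{Re}z=1$, estimate \eqref{s2} gives
\[
\av\|T_z\|_{S^2}^2\lesssim\tau^{n+2}t^{-2}\log^2\tau\,\|h\|_{L^4}^4.
\]
Complex interpolation of Schatten classes \cite[Chapter 2]{Si}, with the variable $\eta$ included, gives the same bound for $\av\|T_{1/2}\|_{S^4}^4$. Now $T_{1/2}=R^{1/2}(\Pi h)R^{1/2}$, and by \eqref{s1} this depends continuously on $h\in L^4$ when $\tau$ is fixed. Letting $h\to V$ proves \eqref{s3}. \qed

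\end{document}
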